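\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spatial-segregation limit at arbitrary reaction speed]{Spatial-segregation limit for two-species exclusion processes at arbitrary reaction speed}
\author{Claude}
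\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a diffusively rescaled exclusion process on a torus of side $N$. Its particles react with immobile ones at monomial rates multiplied by $K(N)\to\infty$. Hayashi derived vanishing, moving and immovable interfaces from this model for three families of exponents, assuming $K=O(\sqrt{\log N})$. We treat all exponents in every dimension. The vanishing and the immovable interface are obtained with no upper bound on $K$. The moving interface is obtained for $K=o(N^2)$, and this range is sharp. When the killing rate of the immobile species is nonlinear in that species, the limit depends on the shapes of the monomials and can differ from the limit of the reaction-diffusion system.
\end{abstract}

\maketitle

\section{Introduction}

The spatial-segregation (or fast-reaction) limit describes two competing populations when competition is much faster than diffusion. With one immobile species and monomial reaction terms, the problem is to let $K\to\infty$ in
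\begin{equation}\label{RD}
\begin{cases}
\partial_t u=\Delta u-Ku^{m_1}v^{m_2},\\
\partial_t v=-Ku^{m_3}v^{m_4},
\end{cases}
\qquad u_0v_0=0 .
\end{equation}
Equal reaction terms lead to the one-phase Stefan problem \cite{HHP96}. Iida, Monobe, Murakawa and Ninomiya \cite{IMMN17} varied one exponent at a time and found that the interface may also vanish at once or never move. Tsukamoto settled the cases they left open \cite{T23,T25,T26a} and recently classified the limits of \eqref{RD} for all exponents at least one \cite{T26b}. For $m_4=1$, the interface vanishes if $m_1>m_3$, moves if $m_1=m_3$, and is immovable if $m_1<m_3$.

Much less is known for particle systems, where $K=K(N)$ diverges together with the scaling parameter $N$. De Masi, Funaki, Presutti and Vares \cite{DFPV19} treated two mobile species with a balanced reaction. The closest work to ours is that of Hayashi \cite{H21}, who introduced the model studied here. Assuming $K=O(\sqrt{\log N})$, he obtained the three kinds of interface for
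\[
(m_1,m_2,m_3,m_4)=(m,1,1,1),\ m>3;\qquad (1,m,1,1),\ m\ge1;\qquad (1,1,m,1),\ m>1 .
\]
In the last case his convergence is along a subsequence, and the limit is identified under the hypothesis that it is smooth. These papers and the sequel \cite{H21b} compare the process with a discretized reaction-diffusion system by the relative entropy method. The Gronwall factor in that comparison is what forces $K$ to grow so slowly. Stefan problems have also been derived from models whose reaction is at least as fast as the jumps \cite{CS96,GQ00,LV06}, but there the reaction is balanced by construction.

In this paper we remove the restrictions on $K$ and on the exponents. For $m_4=1$ we prove the whole trichotomy. The vanishing and immovable interfaces appear for \emph{every} sequence $K\to\infty$, under assumptions on the initial data only. The moving interface appears whenever $K=o(N^2)$. In every dimension we give an example in which it appears only in this range, and in which the interface vanishes if $K\gg N^2$. We also treat $m_4\ge2$, which is excluded in \cite{H21}. There the particle system need not follow \eqref{RD}, however slowly $K$ grows.

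We do not compare the process with \eqref{RD}. Instead we show that reactions take place where the mobile species is infinitely dilute, so that the reaction which needs fewer mobile particles wins. For the equation \eqref{RD} this principle is \cite[Lemma 3.1]{T26b}, proved by an energy estimate for $\partial_tu$. For particles we observe that time-integrated correlation functions, seen from a surviving immobile particle, become subharmonic for the exclusion process with finitely many particles. We then prove a Liouville theorem for them. The use of duality and harmonic functions follows the classical description of the invariant measures of symmetric exclusion \cite[Chapter VIII]{L85}. One step is a soft form of the continuity of the temperature in the Stefan problem \cite{CF79}.

Section \ref{sec:model} states the results, and Section \ref{sec:strategy} presents the main estimate. Section \ref{sec:est} collects preliminary bounds, and Section \ref{sec:key} proves the main estimate. Sections \ref{sec:1}--\ref{sec:3} treat the three regimes.

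\begin{remark}
Statements labeled Proposition are quoted from the literature.
\end{remark}

\section{Our model and results}\label{sec:model}

\subsection{Microscopic model}
Let $d\ge1$ and $\T^d_N=(\Z/N\Z)^d$. The configurations of type-1 and type-2 particles are $\eta,\xi\in\{0,1\}^{\T_N^d}$, viewed as periodic functions on $\Z^d$. For finite $S\subset\Z^d$ we write $\eta(S)=\prod_{y\in S}\eta(y)$, and likewise $\xi(S)$. Fix finite sets $A_1,B_1,A_2,B_2\subset\Z^d$, each containing $0$, and put
\[
m_1=|A_1|,\qquad m_2=|B_1|,\qquad m_3=|A_2|,\qquad m_4=|B_2| .
\]
The process $(\eta_t,\xi_t)$ has generator
\begin{align*}
L_Nf(\eta,\xi)={}&N^2\sum_{\{x,y\}}\big[f(\eta^{x,y},\xi)-f(\eta,\xi)\big]
+K\sum_x\eta(x+A_1)\xi(x+B_1)\big[f(\eta^x,\xi)-f(\eta,\xi)\big]\\
&+K\sum_x\eta(x+A_2)\xi(x+B_2)\big[f(\eta,\xi^x)-f(\eta,\xi)\big].
\end{align*}
The first sum is over nearest-neighbor bonds. The superscript $x,y$ exchanges two occupation variables, and the superscript $x$ flips one. Every flip is the death of a particle. The three cases of \cite{H21} are of this form with $B_2=\{0\}$. The empirical measures are $\pi^N_{1,t}=N^{-d}\sum_x\eta_t(x)\delta_{x/N}$ and $\pi^N_{2,t}=N^{-d}\sum_x\xi_t(x)\delta_{x/N}$.

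\subsection{Hydrodynamic limit}
Fix $T>0$ and let $Q_T=[0,T]\times\T^d$. We write $\pi_i^N\to u$ if
\[
\int_0^T\langle\pi^N_{i,t},\varphi(t,\cdot)\rangle\,dt\longrightarrow\iint_{Q_T}u\varphi
\quad\text{in probability, for every }\varphi\in C(Q_T).
\]
We use the following assumptions.
\begin{itemize}
\item[(A1)] There are measurable $u_0,v_0:\T^d\to[0,1]$, neither a.e.\ zero, with $u_0v_0=0$, such that $\pi^N_{1,0}\to u_0\,d\theta$ and $\pi^N_{2,0}\to v_0\,d\theta$ weakly in probability.
\item[(A2)] For every finite nonempty $F\subset\Z^d$, the measure $N^{-d}\sum_x\xi_0(x+F)\delta_{x/N}$ converges to $v_0^{|F|}d\theta$ weakly in probability.
\item[(A3)] $K=K(N)\to\infty$.
\end{itemize}
The convergences in (A1) and (A2) hold if the initial law has relative entropy $o(N^d)$ with respect to a product Bernoulli measure whose profiles converge to $u_0$ weakly and to $v_0$ in $L^1$. Let $P_t=e^{t\Delta}$ be the heat semigroup on $\T^d$.

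\begin{theorem}[Vanishing interface]\label{thm1}
Let $m_4=1$ and $m_1>m_3$. Assume (A1) and (A3). Then $\pi_1^N\to P_tu_0$ and $\pi_2^N\to0$.
\end{theorem}

\begin{definition}
A function $w\in L^\infty(Q_T)$ solves the one-phase Stefan problem with initial function $w_0$ if
\[
\iint_{Q_T}(w\,\partial_t\varphi+w_+\Delta\varphi)+\int_{\T^d}w_0\,\varphi(0,\cdot)=0
\]
for all $\varphi\in C^\infty(Q_T)$ with $\varphi(T,\cdot)=0$.
\end{definition}

Uniqueness is classical. If $w,w'$ are solutions and $U=\int_0^t(w_+-w'_+)$, then $w-w'=\Delta U$. Mollifying in space gives $\iint(w-w')(w_+-w'_+)\le0$. Hence $w_+=w'_+$, so $U=0$ and $w=w'$.

\begin{theorem}[Moving interface]\label{thm2}
Let $m_4=1$ and $m_1=m_3$. Assume (A1)--(A3).
\begin{itemize}
\item[(i)] If $K=o(N^2)$, then $\pi_1^N\to w_+$ and $\pi_2^N\to(m_2w_-)^{1/m_2}$, where $w$ solves the Stefan problem with $w_0=u_0-v_0^{m_2}/m_2$.
\item[(ii)] Let $A_1=A_2=\{0\}$ and $B_1=\{0,\pm e_1,\dots,\pm e_d\}$. Then the conclusion of (i) holds if and only if $K=o(N^2)$. If $K/N^2\to\infty$, then $\pi_1^N\to P_tu_0$ and $\pi_2^N\to0$.
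\end{itemize}
\end{theorem}

To specify a Dirichlet problem we need one more condition on the initial data.
\begin{itemize}
\item[(B)] There is an open set $\Omega\subset\T^d$ such that every $f\in H^1(\T^d)$ with $fv_0=0$ a.e.\ belongs to $H^1_0(\Omega)$, and $KN^{-d}\sum_{x/N\in\Omega'}\E[\xi_0(x+B_1)]\to0$ for every compact $\Omega'\subset\Omega$.
\end{itemize}
For example, (B) holds if $\Omega$ is Lipschitz, $v_0>0$ a.e.\ outside $\Omega$, and no type-2 particle starts in $\Omega$. Let $u_\Omega$ be the solution of the heat equation in $\Omega$ with zero Dirichlet condition and initial function $u_0$, extended by zero.

\begin{theorem}[Immovable interface]\label{thm3}
Let $m_1<m_3$, with $m_2$ and $m_4$ arbitrary. Assume (A1)--(A3). Then $\pi_2^N\to v_0$. If (B) holds, then also $\pi_1^N\to u_\Omega$.
\end{theorem}

\begin{remark}
The second half of (B) cannot be dropped. Let $d=1$, let $\Omega$ be an interval, and fill a subinterval of length $\eps$ with type-2 particles only. For fixed $\eps$, Theorem \ref{thm3} gives a Dirichlet condition on this subinterval. If $\eps=\eps(N)\to0$ slowly, the profiles $u_0,v_0$ are unchanged, but the extra boundary condition survives.
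\end{remark}

It remains to consider $m_1\ge m_3$ with general $B_2$. Let $(\hat\xi_s)$ be the pure death process on $\{0,1\}^{\Z^d}$ in which the particle at $y$ dies at rate $\hat\xi(y+B_2)$. Put
\[
\Psi(\xi)=\int_0^\infty E_\xi\big[\hat\xi_s(B_1)\big]\,ds,
\]
and let $\ell(\alpha)$ be the mean of $\Psi$ under the Bernoulli measure of density $\alpha$. If $m_4=1$, then $\Psi(\xi)=\xi(B_1)/m_2$ and $\ell(\alpha)=\alpha^{m_2}/m_2$.

\begin{theorem}[General monomials]\label{thm4}
Assume (A1)--(A3).
\begin{itemize}
\item[(i)] If $B_1$ contains a translate of $B_2$ and $m_1>m_3$, then $\pi^N_1\to P_tu_0$.
\item[(ii)] If $B_1$ contains a translate of $B_2$, $m_1=m_3$ and $K=o(N^2)$, then $\pi_1^N\to w_+$, where $w$ solves the Stefan problem with $w_0=u_0-\ell(v_0)$.
\item[(iii)] If $B_1$ contains no translate of $B_2$, $v_0<1$ a.e.\ and (B) holds, then $\pi_1^N\to u_\Omega$.
\end{itemize}
\end{theorem}

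For instance, take $A_1=B_1=\{0,e_1\}$ and $A_2=\{0\}$. The choices $B_2=\{0,e_1\}$ and $B_2=\{0,2e_1\}$ give the same system \eqref{RD}, but they fall under (i) and (iii) respectively. Also, the equation with memory found in \cite{T26b} for $m_4=m_2+1$, $m_1>m_3$ is replaced by the Dirichlet problem of (iii).

We do not identify the limit for general shapes when $m_1=m_3$ and $K\ne o(N^2)$. Nor do we identify the limit of $\pi_2^N$ in Theorem \ref{thm4}.

\section{Strategy of proof}\label{sec:strategy}

Assumptions (A1) and (A3) are in force from now on, and $N$ is large. We build the process from independent Poisson clocks, one of rate $N^2$ on each bond and two of rate $K$ on each site. The filtration is $(\cF_t)$. Constants $c,C$ do not depend on $N$. We put
\[
\bar K=\min\{K,N^2\}.
\]

\subsection{Stopped correlation functions}
Let $|y|$ be the maximum norm and $\Lambda_R=\{y\in\Z^d:|y|\le R\}$. Let $\cS_n$ be the set of $n$-point subsets of $\Z^d$, and let $\|S\|$ be the least $R\ge1$ with $S\subset\Lambda_R$. Write $S'\sim S$ if $S'$ arises by moving one point of $S$ to a nearest neighbor outside $S$. For $f:\cS_n\to\mathbb R$ set
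\[
\cL f(S)=\sum_{S'\sim S}\big(f(S')-f(S)\big),\qquad \Sigma_Rf=\sum_{S\in\cS_n,\ S\subset\Lambda_R}f(S).
\]
Thus $\cL$ generates the $n$-particle exclusion process on $\Z^d$. We call $f$ subharmonic if $\cL f\ge0$.

For each $N$, let $(T_x)_{x\in\T_N^d}$ be stopping times with values in $[0,T]$ such that $T_x=0$ whenever $\xi_0(x)=0$. Define
\[
H^N(S)=\frac{\bar K}{N^d}\sum_x\E\int_0^{T_x}\eta_t(x+S)\,dt .
\]

\begin{definition}
The family $(T_x)$ is \emph{admissible of order $k\ge1$} if there is $D\in\cS_k$ with $H^N(D)\le1$ for all large $N$.
\end{definition}

For a finite set $F\ni0$, let $T_x^F=T\wedge\inf\{t:\xi_t(x+F)=0\}$. At most $N^d$ particles of type $i$ ever die. Hence $(T^F_x)$ is admissible, with $D=A_i$, whenever $F\supset B_i$.

For $S\subset\Lambda_{N/4}$, the exchange part of $L_N$ acts on $\eta(x+S)$ as $N^2\cL$ acts on $S$. Dynkin's formula therefore gives
\begin{equation}\label{dynkin}
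\cL H^N(S)=\frac{\bar K}{N^2}\big(\sigma^N(S)-\iota^N(S)\big),
\end{equation}
where
\[
\sigma^N(S)=\frac1{N^d}\sum_x\E\big[\one_{\{T_x>0\}}\big(\eta_{T_x}(x+S)+n_x(S)\big)\big],\qquad
\iota^N(S)=\frac1{N^d}\sum_x\E\big[\one_{\{T_x>0\}}\eta_0(x+S)\big].
\]
Here $n_x(S)$ counts the type-1 deaths in $(0,T_x]$ at which $\eta(x+S)$ drops from $1$ to $0$. We have
\begin{equation}\label{sigma}
0\le\sigma^N(S)\le|S|+1,\qquad \iota^N(S)\to0 .
\end{equation}
The first bound holds because each death is counted for at most $|S|$ values of $x$. For the second, approximate $\one_{\{u_0>0\}}$ by a continuous $\phi:\T^d\to[0,1]$ with
\begin{equation}\label{phi}
\int_{\T^d}\big(u_0(1-\phi)+v_0\phi\big)\le\eps .
\end{equation}
Then use (A1) and $\xi_0(x)\eta_0(x+y)\le\xi_0(x)\phi(x/N)+\eta_0(x+y)(1-\phi(x/N))$.

The following is our main estimate. For stopping times $\rho_x\le T_x$, we write $H^N_\rho$ for the function defined with $\rho_x$ in place of $T_x$.

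\begin{theorem}\label{key}
Let $(T_x)$ be admissible of order $k$. Every subsequence of $(N)$ has a further subsequence along which there are stopping times $\rho_x\le T_x$ such that
\[
\beta_N:=\frac1{N^d}\sum_x\PP(\rho_x<T_x)\to0
\qquad\text{and}\qquad H^N_\rho(S)\to0\quad\text{whenever }|S|>k .
\]
\end{theorem}

The next lemma converts it into a bound on the number of deaths.

\begin{lemma}\label{count}
Let $i\in\{1,2\}$ and $z\in\Z^d$. Suppose that $H_\rho^N(S)\to0$ whenever $|S|=|A_i|$. Then the expected number of type-$i$ deaths at $x+z$ during $(0,\rho_x]$, summed over $x$, is $o(N^d)$.
\end{lemma}

\begin{proof}
Let $S=z+A_i$. If $K\le N^2$, the sum is at most $N^dH^N_\rho(S)$. Suppose $K>N^2$. Each maximal time interval on which $\eta(x+S)=1$ produces at most one of the deaths in question. Such an interval starts at time $0$ or by an exchange, and the latter happens at rate at most $N^2\sum_{S'\sim S}\eta(x+S')$. So the sum is at most $N^d\big(\iota^N(S)+\sum_{S'\sim S}H^N_\rho(S')\big)$.
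\end{proof}

\subsection{Limit points}
We identify functions on $\T^d_N$ with step functions on $\T^d$. The functions $\eta_t(x)$ and $\xi_t(x+F)$ then lie in the unit ball of $L^\infty(Q_T)$, which is compact and metrizable in the weak$^*$ topology. The measures
\[
\mu^N=\frac1{N^d}\sum_{\text{type-1 deaths }(t,x)}\delta_{(t,x/N)},\qquad
\nu^N=\frac1{N^d}\sum_{x:\,T_x>0}\delta_{(T_x,x/N)}
\]
on $Q_T$ have mass at most one. A \emph{limit point} is a joint limit in law of all these objects and of the initial configurations along a subsequence. We denote the limits by $u$, $W_F$, $\mu$, $\nu$, and put $v=W_{\{0\}}$. By Skorokhod's theorem we may treat the convergence as almost sure. To prove the main theorems it suffices to identify $u$ and $v$ for every limit point.

The martingale produced by the exchanges in $\langle\pi^N_{1,t},\varphi\rangle$ has variance $O(N^{-d})$. Hence
\begin{equation}\label{weak}
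\iint_{Q_T}u\,(\partial_t\varphi+\Delta\varphi)+\int_{\T^d}u_0\,\varphi(0,\cdot)=\int\varphi\,d\mu
\end{equation}
for smooth $\varphi$ with $\varphi(T,\cdot)=0$. If $g_t$ is the kernel of $P_t$, this means that
\begin{equation}\label{duhamel}
u(t,\theta)=P_tu_0(\theta)-\int_{[0,t)\times\T^d}g_{t-s}(\theta-\theta')\,\mu(ds,d\theta')\quad\text{a.e.}
\end{equation}
The spatial marginal of $\nu$ is at most $v_0\,d\theta$, so we can write $\nu=\nu_\theta(dt)\,d\theta$. The weak$^*$ limit of $\one_{\{t<T_x\}}$ is then $\zeta(t,\theta)=\nu_\theta((t,T])$.

\section{Several estimates on correlation functions}\label{sec:est}

\subsection{The finite exclusion process}
Let $p_s$ be the kernel of the walk on $\Z^d$ that crosses each bond at rate one, and let $p^N_s$ be its periodization. We use the standard bound
\begin{equation}\label{p}
p_s(y)\le Cs^{-d/2}e^{-|y|/\sqrt s},\qquad s\ge1 .
\end{equation}
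Let $\cQ_s=e^{s\cL}$, with symmetric kernel $q_s(S,S')$.

\begin{proposition}[{\cite[Proposition VIII.1.7]{L85}}]\label{liggett}
Let $X_s$ be the symmetric exclusion process on $\Z^d$ started from a finite set $S$. For bounded $\omega\ge0$,
\[
E\prod_{y\in X_s}\omega(y)\le\prod_{y\in S}(p_s*\omega)(y).
\]
The same holds on $\T_N^d$ with $p^N_s$.
\end{proposition}

\begin{proposition}[\cite{CSC95,D99}]\label{delmotte}
Let $\Gamma$ be a connected graph of bounded degree that is roughly isometric to $\Z^m$. Consider the walk on $\Gamma$ that crosses each edge at rate one. For every $M$ there is $c>0$ such that its transition probability at time $s\ge1$, between any two vertices at distance at most $M\sqrt s$, is at least $cs^{-m/2}$.
\end{proposition}

Here \cite{CSC95} transfers volume growth and the Poincar\'e inequality to $\Gamma$. The Gaussian bounds then follow from \cite{D99}, after loops are added to make the degree constant.

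Taking $\omega=\one_{S'}$ in Proposition \ref{liggett} gives
\begin{equation}\label{upper}
q_s(S,S')\le Cs^{-nd/2}e^{-\operatorname{dist}(y,S')/\sqrt s}\qquad(S,S'\in\cS_n,\ y\in S,\ s\ge1).
\end{equation}

\begin{lemma}\label{mean}
There is $C=C(n,d)$ such that, for all $f:\cS_n\to[0,\infty)$ and $S\in\cS_n$,
\begin{align}
\Sigma_Rf&\le CR^{nd}\,\cQ_{R^2}f(S)&&\text{if }R\ge\|S\|,\label{low}\\
\cQ_sf(S)&\le Cs^{-nd/2}\sum_{l\ge1}e^{-l}\,\Sigma_{l\sqrt s}f&&\text{if }s\ge\|S\|^2.\label{up}
\end{align}
If $\cL f\le0$ and $\inf f=0$, then $\Sigma_Rf=o(R^{nd})$. If $\cL f=0$, then $f$ is constant.
\end{lemma}

\begin{proof}
Consider the graph of $n$-tuples of distinct sites, where two tuples are adjacent if a nearest-neighbor transposition of $\Z^d$ maps one to the other. Its inclusion in $\Z^{nd}$ is a rough isometry. Indeed, edges have bounded length, and every point of $\Z^{nd}$ is within bounded distance of a tuple. Moreover, tuples at bounded distance are joined by boundedly many transpositions. Applying Proposition \ref{delmotte} and forgetting the labels gives \eqref{low}. The bound \eqref{up} follows from \eqref{upper} and the symmetry of $q_s$.

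If $\cL f\le0$, then $\cQ_sf\le f$. So \eqref{low} gives $\limsup_R R^{-nd}\Sigma_Rf\le Cf(S)$ for every $S$, which proves the next assertion. If $\cL f=0$, we may assume $\inf f=0$. Then $f$ grows polynomially, so $f=\cQ_sf$, and the right side of \eqref{up} tends to zero as $s\to\infty$.
\end{proof}

\subsection{A priori bounds and segregation}

\begin{lemma}\label{apriori}
Let $(T_x)$ be admissible of order $k$. Then the restriction of $H^N$ to $\cS_k$ satisfies
\[
\Sigma_RH^N\le CR^{kd}\big(1+R^2\bar K/N^2\big)\qquad\text{for all }R\ge1 .
\]
\end{lemma}

\begin{proof}
Run the $k$-particle exclusion process from $D$. In the stirring construction each particle is a simple random walk. By Doob's inequality, the process leaves $\Lambda_{N/4}$ before time $s$ with probability at most $Cs/N^2$. Until then $\cL H^N\le(k+1)\bar K/N^2$ by \eqref{dynkin}, and always $H^N\le\bar KT$. Hence $\cQ_sH^N(D)\le1+Cs\bar K/N^2$. Now apply \eqref{low}.
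\end{proof}

Since $H^N$ decreases when its argument is enlarged, it follows that $H^N(S)\le C\|S\|^{kd+2}$ whenever $|S|\ge k$.

\begin{lemma}\label{segr}
For an admissible family, every limit point satisfies $u\zeta=0$ a.e. In particular, $uW_{B_1}=uW_{B_2}=0$ a.e.
\end{lemma}

\begin{proof}
Let $0<\eps<1/4$ and $R=\eps N$. Let $\bar\eta_t(x)$ be the average of $\eta_t$ over $x+\Lambda_R$. Then
\[
\bar\eta_t(x)^k\le CR^{-kd}\sum_{S\in\cS_k,\ S\subset\Lambda_R}\eta_t(x+S)+CR^{-d}.
\]
Since $\bar K\to\infty$, Lemma \ref{apriori} gives
\[
\limsup_N\frac1{N^d}\sum_x\E\int_0^{T_x}\bar\eta_t(x)^k\,dt\le C\eps^2 .
\]
By Jensen's inequality we may replace $\bar\eta_t$ by $\eps^{-1}\int_{(t-\eps)_+}^t\bar\eta_s\,ds$. This function converges uniformly to the corresponding space-time average $u_\eps$ of $u$. Hence $\E\iint\zeta u_\eps^k\le C\eps^2$. Let $\eps\to0$.
\end{proof}

\begin{lemma}\label{pattern}
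Assume (A2). For every limit point, $v=v_0$ a.e.\ on the set where $W_F=v_0^{|F|}$ for all finite $F\supset B_1$.
\end{lemma}

\begin{proof}
Choose $z_1,\dots,z_M$ so that the sets $z_j+B_1$ are disjoint and avoid $0$. Put $F_j=\{0\}\cup(z_j+B_1)$. Then
\[
0\le\xi_0(x)-\xi_t(x)\le\xi_0(x)\prod_{j}\big(1-\xi_0(x+z_j+B_1)\big)+\sum_j\big(\xi_0(x+F_j)-\xi_t(x+F_j)\big).
\]
Translating $F$ does not change $W_F$. So $0\le v_0-v\le v_0(1-v_0^{m_2})^M$ on the set in question. Let $M\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{key}}\label{sec:key}

We work along a subsequence that defines a limit point. We first show that the macroscopic density of type-1 particles near $x$ is small up to time $T_x$. We then descend to the lattice scale and find at most $k+2$ particles there. A Liouville argument finally lowers this number to $k$.

\subsection{The macroscopic density near a surviving site}
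For $0<\tau\le1$ define the continuous adapted process
\[
\bar Y^\tau(t,x)=\frac1\tau\int_\tau^{2\tau}\big(p^N_{1+N^2(t\wedge r)}*\eta_{(t-r)_+}\big)(x)\,dr .
\]

\begin{lemma}\label{macro}
$\displaystyle\lim_{\tau\to0}\limsup_{N}\frac1{N^d}\sum_x\E\Big[\one_{\{T_x>0\}}\sup_{t\le T_x}\bar Y^\tau(t,x)\Big]=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: times $t\le\tau$.} Here $\bar Y^\tau(t,\cdot)=p^N_{1+N^2t}*\eta_0$. Take $\phi$ as in \eqref{phi} and use $\eta_0\le\phi+(1-\phi)\eta_0$. Stein's maximal theorem \cite[Chapter III]{S70} gives $\|\sup_s|p_s^N*f|\|_2\le C\|f\|_2$ with a universal constant. So these times contribute at most $\eps+C\sqrt\eps$ to the double limit, and $\eps$ is arbitrary.

\emph{Step 2: passage to the limit.} By the local limit theorem, $\bar Y^\tau$ converges uniformly on $[\tau,T]\times\T^d$ to
\[
u^\tau(t,\cdot)=\frac1\tau\int_\tau^{2\tau}P_{t\wedge r}\,u((t-r)_+,\cdot)\,dr,\qquad\text{where }u(0,\cdot):=u_0 .
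\]
With $\chi(r)=\min\{1,(r-1)_+\}$, formula \eqref{duhamel} gives
\[
u^\tau(t,\theta)=P_tu_0(\theta)-\int_{[0,t)\times\T^d}\chi\Big(\frac{t-s}\tau\Big)g_{t-s}(\theta-\theta')\,\mu(ds,d\theta').
\]
Thus $u^\tau$ is continuous on $(0,T]\times\T^d$. As $\tau\downarrow0$ it decreases to an upper semicontinuous function $u^*\ge0$, and $u^*=u$ a.e.

Put $M_\tau(t,\theta)=\sup_{\tau\le s\le t}u^\tau(s,\theta)$ for $t\ge\tau$, and $M_\tau(t,\theta)=0$ for $t<\tau$. This function is upper semicontinuous. Hence the times $t\ge\tau$ contribute at most $\E\int M_\tau\,d\nu$ to the upper limit in $N$. It remains to show that $M_\tau\to0$ $\nu$-a.e.

\emph{Step 3: zeros of $u^*$.} Let $\mathfrak t(\theta)=\sup\{t:\zeta(t,\theta)>0\}$, with $\sup\emptyset=0$, and let $Z_\theta=\{\theta':\mathfrak t(\theta')\ge\mathfrak t(\theta)\}$. By Lemma \ref{segr}, $u=0$ a.e.\ on $(0,\mathfrak t(\theta))\times Z_\theta$.

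Let $\mathcal N$ be the set of $\theta$ such that $P_\tau\one_{Z_\theta}(\theta)\to0$ as $\tau\to0$. For any two points, $\theta'\in Z_\theta$ or $\theta\in Z_{\theta'}$. Therefore
\[
\frac12\iint_{\mathcal N\times\mathcal N}g_\tau(\theta-\theta')\,d\theta\,d\theta'\le\int_{\mathcal N}P_\tau\one_{Z_\theta}(\theta)\,d\theta\longrightarrow0 .
\]
The left side tends to half the measure of $\mathcal N$, so $\mathcal N$ is a null set.

Let $\theta\notin\mathcal N$, $0<t\le\mathfrak t(\theta)$ and $m=u^*(t,\theta)$. For $2\tau<t$, the number $u^\tau(t,\theta)$ is the mean of $u$ under a probability measure which concentrates at $(t,\theta)$ as $\tau\to0$. Since $g_r\ge2^{-d/2}g_\tau$ for $r\in[\tau,2\tau]$, this measure gives mass at least $2^{-d/2}P_\tau\one_{Z_\theta}(\theta)$ to $(0,t)\times Z_\theta$. By upper semicontinuity,
\[
m\le u^\tau(t,\theta)\le m\big(1-2^{-d/2}P_\tau\one_{Z_\theta}(\theta)\big)+o(1).
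\]
Hence $m=0$.

\emph{Step 4: conclusion.} For $\nu$-a.e.\ $(t,\theta)$ we have $t\le\mathfrak t(\theta)$, $\theta\notin\mathcal N$ and $\lim_{s\to0}P_su_0(\theta)=u_0(\theta)=0$. For small $s$, use $u^\tau(s,\theta)\le P_su_0(\theta)$. On compact subsets of $(0,t]$, Step 3 and Dini's theorem give $u^\tau(\cdot,\theta)\to0$ uniformly. Thus $M_\tau(t,\theta)\to0$.
\end{proof}

By Lemma \ref{macro} and Markov's inequality, we can choose $\tau=\tau_N\to0$ and $\delta=\delta_N\to0$, with $\tau N^2\to\infty$, such that the stopping times
\[
\rho_x=T_x\wedge\inf\{t:\bar Y^\tau(t,x)\ge\delta\}
\]
satisfy $\beta_N\to0$.

\subsection{Descent to the lattice scale}

\begin{lemma}\label{multi}
$H^N_\rho(S)\to0$ whenever $|S|\ge k+3$.
\end{lemma}

\begin{proof}
We may assume $|S|=k+3$. For $\omega:\T_N^d\to[0,\infty)$ let
\[
\Pi_n(\omega,\eta)=\sum_{y_1,\dots,y_n\text{ distinct}}\ \prod_{j=1}^n\omega(y_j)\eta(y_j).
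\]
Summing over one variable at a time gives
\begin{equation}\label{Pi}
(\Pi_1-n\|\omega\|_\infty)_+^n\le\Pi_n\le\Pi_k\,\Pi_1^{n-k}\qquad(n\ge k).
\end{equation}
Given $(t,x)$ and $s\ge1$, put
\[
t_s=\big(t-(s-1)/N^2\big)_+,\qquad Y_n(s)=\Pi_n\big(p^N_{1+N^2(t-t_s)}(\cdot-x),\,\eta_{t_s}\big).
\]
Thus $\bar Y^\tau(t,x)$ is the average of $Y_1(1+rN^2)$ over $r\in[\tau,2\tau]$. Deaths only remove particles from the stirring dynamics, so Proposition \ref{liggett} yields
\begin{equation}\label{super}
\E[Y_n(s)\mid\cF_{t_{s'}}]\le Y_n(s')\qquad(s\le s').
\end{equation}

Write $\M[Z]=\bar KN^{-d}\sum_x\E\int_0^TZ(t,x)\,dt$. We claim that
\begin{equation}\label{budget}
\M\big[\one_{\{t_s<T_x\}}Y_k(s)\big]\le Cs .
\end{equation}
The times $t\le(s-1)/N^2$ contribute at most $s$, since $Y_k\le1$. After a shift of time, the others contribute at most $k!\sum_{S'\in\cS_k}H^N(S')\prod_{y\in S'}p_s(y)$. This is at most $Cs$ by \eqref{p} and Lemma \ref{apriori}.

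Fix $r\in[\tau,2\tau]$, and define $J$ by $2^{J-1}<1+rN^2\le2^J$. Put $s_J=1+rN^2$ and $s_j=2^j$ for $j<J$. Choose $C_1\ge1$ with $\|p_s^N\|_\infty\le C_1s^{-d/2}$ for $1\le s\le3N^2$. Define thresholds by
\[
\lambda_J=2\delta+2^{-Jd/2},\qquad \lambda_j=(1+j^{-2})\lambda_{j+1}+C_1j^42^{-jd/2}\quad(1\le j<J).
\]
They satisfy $2^{-jd/2}\le\lambda_j\le C(\delta+j^42^{-jd/2})$. For $k\le j<J$ let
\[
\mathcal E_j=\{Y_1(s_j)>\lambda_j,\ Y_1(s_{j+1})\le\lambda_{j+1}\}.
\]
If $t_{s_j}=0$, then $Y_1(s_j)=Y_1(s_{j+1})$ and $\mathcal E_j$ is empty. Otherwise take $n=j^4$. On $\mathcal E_j$, \eqref{Pi} gives $Y_n(s_j)\ge((1+j^{-2})\lambda_{j+1})^n$. By Markov's inequality, \eqref{super} and \eqref{Pi},
\[
\PP(\mathcal E_j\mid\cF_{t_{s_{j+1}}})\le(1+j^{-2})^{-j^4}\lambda_{j+1}^{-k}\,Y_k(s_{j+1})\le2^{-j^2+(j+1)kd/2}\,Y_k(s_{j+1}).
\]
Since $\{t<T_x\}\subset\{t_s<T_x\}\in\cF_{t_s}$, the bound \eqref{budget} gives
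\begin{equation}\label{Ej}
\M\big[\one_{\{t<T_x\}}\one_{\mathcal E_j}\big]\le C2^{-j^2+Cj}.
\end{equation}

Next, $\eta_t(x+S)\le C_SY_{k+3}(1)$, because $p_1$ is positive. For $k\le i<J$, we get from \eqref{super}, \eqref{Pi} and \eqref{budget} that
\begin{equation}\label{last}
\M\big[\one_{\{t<T_x,\ Y_1(s_i)\le\lambda_i\}}\eta_t(x+S)\big]\le C_S\,2^i\lambda_i^3 .
\end{equation}
If $Y_1(s_J)\le2\delta$, then either $Y_1(s_i)\le\lambda_i$ or $\mathcal E_j$ occurs for some $i\le j<J$. If $t<\rho_x$, then $Y_1(1+rN^2)\le2\delta$ for at least half of the $r\in[\tau,2\tau]$. Averaging \eqref{Ej} and \eqref{last} over $r$, we obtain
\[
\limsup_NH^N_\rho(S)\le C\sum_{j\ge i}2^{-j^2+Cj}+C_S\,i^{12}\,2^{i-3id/2}.
\]
The right side tends to zero as $i\to\infty$.
\end{proof}

\subsection{A Liouville argument}
The family $(\rho_x)$ is admissible of order $k$. Along a further subsequence, $H^N_\rho(S)$ therefore converges for all $|S|\ge k$ to a function $H$ of polynomial growth. By \eqref{dynkin} and \eqref{sigma}, $0\le\cL H(S)\le|S|+1$.

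Suppose that $H(S)>0$ for some $S$ with $|S|>k$. By Lemma \ref{multi}, there is a largest $n>k$ such that $H\not\equiv0$ on $\cS_n$. Let $f$ and $\hat f$ be the restrictions of $H$ to $\cS_n$ and $\cS_{n-1}$. We will show that $f=0$. This contradiction proves Theorem \ref{key}.

The vanishing of $H$ on $\cS_{n+1}$ has two consequences:
\begin{equation}\label{slice}
\sum_{y\notin S}f(S\cup\{y\})\le\hat f(S)\quad(S\in\cS_{n-1}),\qquad \Sigma_R(\cL\hat f)\le CR^d\quad(R\ge1).
\end{equation}
For the first, apply $m\le1+\binom m2$ to the number $m$ of type-1 particles in $x+(\Lambda_R\setminus S)$. Multiply by $\eta_t(x+S)$, integrate, and let $N\to\infty$ and then $R\to\infty$.

For the second, consider the events counted in $\sigma^N(S)$, for the family $(\rho_x)$ and the sets $S\subset\Lambda_R$. They are the times $\rho_x$ and the type-1 deaths in $x+\Lambda_R$. Summed over $x$, there are at most $N^d(1+|\Lambda_R|)$ of them. Suppose that $x+\Lambda_R$ holds $m$ type-1 particles at time $\rho_x$, or just before the death. An event of the first kind is counted for $\binom m{n-1}$ sets in $\cS_{n-1}$ and for $\binom m{n+1}$ sets in $\cS_{n+1}$. For the second kind these numbers are $\binom{m-1}{n-2}$ and $\binom{m-1}{n}$. In both cases the former is at most $C$ times one plus the latter. Hence
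\[
\Sigma_R(\sigma^N|_{\cS_{n-1}})\le CR^d+C\,\Sigma_R(\sigma^N|_{\cS_{n+1}}).
\]
Multiply by $\bar K/N^2\le1$ and let $N\to\infty$. By \eqref{dynkin} the last term disappears, and \eqref{slice} follows.

Fix $S_0\in\cS_{n-1}$. By \eqref{up} and \eqref{slice}, $\cQ_r\cL\hat f(S_0)\le C(1+r)^{-(n-2)d/2}$. Integrating in $r$, we find for $s\ge1$ that $\cQ_s\hat f(S_0)\le Cs$ if $n=2$, and $\cQ_s\hat f(S_0)\le C\sqrt s$ if $n\ge3$. By \eqref{low},
\begin{equation}\label{growth}
\Sigma_R\hat f\le
\begin{cases}
C_2R^{nd}&\text{if }(n,d)\ne(2,1),\\
C_2R^3&\text{if }(n,d)=(2,1).
\end{cases}
\end{equation}

\emph{The case $(n,d)\ne(2,1)$.} By \eqref{slice}, $\Sigma_Rf\le C_2R^{nd}$. Since $f\le\cQ_sf$, the bound \eqref{up} shows that $m=\sup f$ is finite. Lemma \ref{mean} then gives $\Sigma_R(m-f)=o(R^{nd})$. Fix $M\ge1$, and sum $f(S\cup\{y\})$ over $S\subset\Lambda_R$ and $y\in\Lambda_{MR}\setminus S$. For large $R$ there are at least $cM^dR^{nd}$ such pairs, and each $n$-point set arises at most $n$ times. By \eqref{slice} and \eqref{growth},
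\[
C_2R^{nd}\ge c\,mM^dR^{nd}-n\,\Sigma_{MR}(m-f).
\]
Letting $R\to\infty$ and then $M\to\infty$ gives $m=0$.

\emph{The case $(n,d)=(2,1)$.} Let $S=\{y,y'\}$ with $|y|\le|y'|$, and let $s=(1+|y|)^2$. By \eqref{upper}, \eqref{slice} and \eqref{growth},
\[
f(S)\le\cQ_sf(S)\le\frac Cs\sum_{z\in\Z}e^{-|z-y|/\sqrt s}\hat f(\{z\})\le C(1+|y|).
\]
Put $\psi(S)=|yy'|$. If $0\notin S$, then $\cL\psi(S)=-1$ when $y,y'$ are neighbors, and $\cL\psi(S)=0$ otherwise. So on $\{S:0\notin S\}$ the function $f-\eps\psi$ is subharmonic and tends to $-\infty$ at infinity. By the maximum principle, $f-\eps\psi\le\sup_{S\ni0}f(S)$. Letting $\eps\to0$ gives $\sup f=\sup_{S\ni0}f(S)$.

By \eqref{slice}, $\sum_{S\ni0}f(S)<\infty$, so this supremum is attained. A subharmonic function that attains its maximum is constant, and summability forces $f=0$. This completes the proof of Theorem \ref{key}. \qed

\section{Case 1: Vanishing interface}\label{sec:1}

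Assume that $m_1>m_3$ and $z+B_2\subset B_1$ for some $z$. For $m_4=1$ one can take $z=0$. Apply Theorem \ref{key} to $T_x=T_x^{B_2}$, with $k=m_3$. Few sites have $\rho_x<T_x$, but we must exclude that these few sites kill many type-1 particles. Put $\tilde H^N=H^N-H^N_\rho$.

\begin{lemma}\label{shield}
$\tilde H^N(S)\to0$ for every $S\in\cS_k$.
\end{lemma}

\begin{proof}
We may assume that $K/N^2$ is bounded or tends to infinity.

\emph{Bounded $K/N^2$.} The type-2 particle at $x$ dies at most once, so $\tilde H^N(A_2)\le\beta_N$. Each type-1 particle dies at rate at most $K$. Dynkin's formula between $\rho_x$ and $T_x$ therefore gives
\[
\cL\tilde H^N(S)\le\beta_N+kKN^{-2}\tilde H^N(S).
\]
So $\tilde H^N(S)\to0$ implies $\tilde H^N(S')\to0$ for all $S'\sim S$. Since $\cS_k$ is connected, the lemma follows.

\emph{$K/N^2\to\infty$.} Choose an integer $r\ge1$ such that $\Lambda_r$ contains $S,A_1,B_1,A_2,B_2$, and let $R=6r+m_1$. Call a site \emph{quiet} if both killing rates vanish there. Deaths never destroy quietness. We claim that there is $p>0$ with the following property for large $N$. If $\eta(S)=\xi(B_2)=1$ and all sites of $\Lambda_{R+2r}$ are quiet, then $\xi(B_2)$ becomes zero within time $N^{-2}$ with probability at least $p$.

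Assume the claim. The expected time during which $x$ is not quiet, summed over $x$, is at most $2N^d/K$. Also $\int_{\rho_x}^{T_x}\one_{\{T_x\le t+N^{-2}\}}dt\le N^{-2}\one_{\{\rho_x<T_x\}}$. The Markov property thus gives
\[
\tilde H^N(S)\le\beta_N/p+2|\Lambda_{R+2r}|N^2/K\to0 .
\]

To prove the claim, define a \emph{move} as one ring of a chosen bond in $\Lambda_R$, followed by a wait until $\Lambda_{R+2r}$ is quiet again. No other bond meeting $\Lambda_{R+3r}$ may ring meanwhile. During moves, all deaths in $\Lambda_{R+2r}$ take place in $\Lambda_{R+r}$, so there are at most $2|\Lambda_{R+r}|$ of them in total. We choose a bounded number of moves adaptively, in two stages.

In the first stage we treat each connected component $Z$ of $\Lambda_R\setminus\Lambda_{2r}$ in turn. As long as some rearrangement of the type-1 particles in $Z$ would destroy quietness, we move towards it inside $Z$ until a death occurs. This ends after boundedly many moves, and then there are two possibilities.
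\begin{itemize}
\item $Z$ holds at least $m_1$ type-1 particles. Then $\xi(y+B_1)=0$ whenever $y+A_1\subset Z$. In particular this holds for all $y\in Z\cap(\Lambda_{5r}\setminus\Lambda_{4r})$.
\item $Z$ holds fewer than $m_1$ type-1 particles. Then we move all of them into $Z\setminus\Lambda_{6r}$.
\end{itemize}
The box $\Lambda_r$ stays quiet and unchanged during this stage.

In the second stage we use only bonds in $\Lambda_{5r}$. In either of the two cases, a type-1 death at $y\in\Lambda_{5r}$ now requires $y+A_1\subset\Lambda_{5r}$. Such a death leaves at least $m_1-1\ge k$ type-1 particles in $\Lambda_{5r}$, so this box always holds at least $k$ of them. We move towards an arrangement with $\eta(A_2)=1$, and start again after each death. After boundedly many moves, either $\xi(B_2)=0$ or a ring produces $\eta(A_2)\xi(B_2)=1$. In the latter case, the next death in $\Lambda_{R+r}$ is that of the type-2 particle at $0$ with probability at least $1/(2|\Lambda_{R+r}|)$.

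Let $n_0$ bound the number of moves, and give each move a time slot of length $N^{-2}/n_0$. With probability bounded below, the chosen bond rings once in the first half of the slot, and there is no other ring of a bond meeting $\Lambda_{R+3r}$ in the slot. Since $K/N^2\to\infty$, the ensuing deaths finish within the slot with probability tending to one. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm4}(i)]
By Theorem \ref{key} and Lemma \ref{shield}, $H^N(S)\to0$ whenever $|S|>k$. A type-1 death at $y$ can occur only during $(0,T_{y+z}]$. Lemma \ref{count}, applied with $\rho_x=T_x$, gives $\mu=0$. So $u=P_tu_0$ by \eqref{duhamel}, and this function is positive for $t>0$. If $m_4=1$, then $v=W_{B_2}$, and $v=0$ by Lemma \ref{segr}.
\end{proof}

\section{Case 2: Moving interface}\label{sec:2}

\subsection{Derivation of the Stefan problem}
Let $k=m_1=m_3$ and $K=o(N^2)$, so that $\bar K=K$. Let $\mathcal A$ be the span of the monomials $\xi(F)$ with $F\supset B_1$ finite. It consists of the local functions that vanish when $\xi(B_1)=0$. For $G\in\mathcal A$, write $G_x(\xi)=G(\xi(x+\cdot))$. Let $W_G$ be the limit of $G_x(\xi_t)$, and let $W_G^0$ be the limit of $G_x(\xi_0)$, which is given by (A2). The generator of the pure death process $\hat\xi$ is
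\[
\cG G=\sum_yG^{(y)},\qquad G^{(y)}(\xi)=\xi(y+B_2)\big[G(\xi^y)-G(\xi)\big].
\]
The sum is finite, and each $G^{(y)}$ lies in $\mathcal A$.

\begin{lemma}\label{balance}
For every limit point there are signed measures $\gamma_G$ on $Q_T$, linear in $G\in\mathcal A$, such that $\gamma_{\xi(B_1)}=\mu$, $|\gamma_G|\le\|G\|_\infty\,\mu$, and
\begin{equation}\label{WG}
\big(W_G(t,\theta)-W_G^0(\theta)\big)\,d\theta=\gamma_{\cG G}([0,t]\times d\theta)\qquad\text{for a.e. }t .
\end{equation}
\end{lemma}

\begin{proof}
For $S\in\cS_k$ put
\[
\gamma^N_{G,S}=\frac K{N^d}\sum_xG_x(\xi_t)\,\eta_t(x+S)\,dt\,\delta_{x/N}.
\]
Let first $G=\xi(F)$. The expected mass of $\gamma^N_{G,S}$ is $H^N(S)$ for the family $(T_x^F)$, and it is bounded by Lemma \ref{apriori}. So we may assume that these countably many measures converge jointly with the other objects.

For smooth $\varphi\ge0$ let $X^N(S)=\int\varphi\,d\gamma^N_{G,S}$. Decompose $\varphi(t,x/N)\eta_t(x+S)$ on $[0,T_x^F]$ into its drift and its jumps, and average over $x$. This gives
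\[
\frac{N^2}K\,\cL X^N(S)=O(1)-M^N .
\]
The term $O(1)$ collects the boundary values, the integral of $\partial_t\varphi$ and the jumps due to deaths. It is bounded by a deterministic constant. The term $M^N$ is the compensated sum of the jumps due to exchanges. An exchange affects at most $2k$ values of $x$, so
\[
\E\big[(M^N)^2\big]\le\frac{CN^{2-d}}K\sum_{S'\sim S}\big(H^N(S)+H^N(S')\big).
\]
Hence $\E[(\cL X^N(S))^2]\le C_S(K^2N^{-4}+KN^{-2-d})\to0$. The limit of $X^N$ is thus almost surely a nonnegative harmonic function on $\cS_k$. By Lemma \ref{mean} it is constant. By linearity, for every $G\in\mathcal A$ the limit $\gamma_G$ of $\gamma^N_{G,S}$ does not depend on $S$.

The measure $\gamma^N_{\xi(B_1),A_1}$ is the compensator of $\mu^N$. Similarly, the drift of $G_x(\xi_t)$ is $K\sum_y\eta_t(x+y+A_2)G^{(y)}_x(\xi_t)$. After averaging over $x$ against a test function, both martingales have variance $O(N^{-d})$, since there are at most $2N^d$ deaths. This gives $\gamma_{\xi(B_1)}=\mu$ and \eqref{WG}. The bound on $|\gamma_G|$ follows from $|G|\le\|G\|_\infty\,\xi(B_1)$.
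\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Here $\cG\xi(F)=-|F|\xi(F)$. By \eqref{WG},
\begin{equation}\label{latent}
m_2\,\mu([0,t]\times d\theta)=\big(v_0^{m_2}-W_{B_1}(t,\cdot)\big)\,d\theta .
\end{equation}
Let $w=u-W_{B_1}/m_2$. Lemma \ref{segr} gives $u=w_+$ and $W_{B_1}=m_2w_-$. By \eqref{weak} and \eqref{latent}, $w$ solves the Stefan problem.

To identify $v$, we use the classical transformation $U(t,\cdot)=\int_0^tu(s,\cdot)\,ds$. On $\{U>0\}$ we have $v=W_{B_1}=0$, because $uv=0$ and $v$ is nonincreasing in time. For a.e.\ $t$ we have $w(t,\cdot)-w_0=\Delta U(t,\cdot)$, so $U(t,\cdot)\in H^2$. Hence $w=w_0$ a.e.\ on $\{U=0\}$, and $W_{B_1}=v_0^{m_2}$ there. By \eqref{latent} and Lemma \ref{balance}, $W_F=v_0^{|F|}$ on this set for all $F\supset B_1$. Lemma \ref{pattern} now gives
\begin{equation}\label{v}
v=v_0\one_{\{U=0\}}=(m_2w_-)^{1/m_2},
\end{equation}
as claimed.
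\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(ii)]
Let $z+B_2\subset B_1$. While $\hat\xi(B_1)=1$, the particle at $z\in B_1$ dies at rate one. So $E_\xi[\hat\xi_s(B_1)]\le e^{-s}\xi(B_1)$ and $0\le\Psi\le\xi(B_1)$.

Suppose that $\xi$ and $\xi'$ agree on $\Lambda_R\supset B_1$, and run the two death processes with the same clocks. A discrepancy can reach $B_1$ only along a chain of order $R$ successive rings, each within bounded distance of the previous one. For small $c$, this happens before time $cR$ with probability at most $Ce^{-cR}$. Together with the exponential tail in $s$, and with a smaller $c$, this gives
\[
|\Psi(\xi)-\Psi(\xi')|\le Ce^{-cR}\xi(B_1).
\]
Hence the functions $\Psi_R(\xi)=\Psi(\xi\one_{\Lambda_R})$, which lie in $\mathcal A$, converge uniformly to $\Psi$.

In $\cG\Psi_R$, the terms with $y+B_2\subset\Lambda_R$ add up to $-\xi(B_1)$, by the backward equation for a finite chain. The remaining terms add up to $O(R^de^{-cR})$. Let $\Theta=\lim_RW_{\Psi_R}$. Lemma \ref{balance} gives
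\[
\mu([0,t]\times d\theta)=\big(\ell(v_0)-\Theta(t,\cdot)\big)\,d\theta .
\]
Since $0\le\Theta\le W_{B_1}$, we have $u\Theta=0$. By \eqref{weak}, $w=u-\Theta$ solves the Stefan problem, and $u=w_+$.
\end{proof}

\subsection{Sharpness of the condition $K=o(N^2)$}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Fix $t\le T$, take $T_x=T_x^{B_1}\wedge t$, and put $h(y)=H^N(\{y\})/\bar K$. Let $N^da_N(t)$ be the expected number of type-1 deaths up to time $t$. Let $N^db_N(t)$ be the expected number of $x$ for which $\xi(x+B_1)$ has dropped by time $t$. Then
\[
a_N=Kh(0),\qquad b_N=K\sum_{y\in B_1}h(y)=m_2a_N+\frac K{N^2}\big(\sigma^N(\{0\})-\iota^N(\{0\})\big),
\]
where the last equality is \eqref{dynkin}.

The type-1 deaths contribute $a_N$ to $\sigma^N(\{0\})$. Moreover $\eta_{T_x}(x)=1$ if the type-2 particle at $x$ dies at time $T_x$, and this contributes a further $Kh(0)=a_N$. So $\sigma^N(\{0\})\ge2a_N$, and
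\begin{equation}\label{sharp}
a_N(t)\le\frac{b_N(t)}{m_2+2K/N^2}+o(1).
\end{equation}
If $K/N^2\to\infty$, then $\mu=0$, since $b_N\le1$. So $u=P_tu_0$, and $v=0$ by Lemma \ref{segr}.

Suppose finally that the conclusion of (i) holds, but $K/N^2\ge\kappa>0$ along a subsequence. Let $I=\iint_{Q_T}(v_0^{m_2}-v^{m_2})$. Since $\int w\,d\theta$ is conserved,
\[
\int_0^Ta_N\,dt\to\iint_{Q_T}(u_0-u)=I/m_2 .
\]
Formula \eqref{v} is a property of the unique solution $w$, so $v\in\{0,v_0\}$ a.e. Every limit point satisfies $v_0^{m_2}-W_{B_1}\le m_2(v_0-v)$, and therefore $v_0^{m_2}-W_{B_1}\le v_0^{m_2}-v^{m_2}$. Thus $\limsup_N\int_0^Tb_N\,dt\le I$.

Now \eqref{sharp} gives $I/m_2\le I/(m_2+2\kappa)$, so $I=0$. Then $w_-=v_0^{m_2}/m_2$ for a.e.\ $t$, and $w_+=P_tu_0>0$. This contradicts $w_+w_-=0$.
\end{proof}

\section{Case 3: Immovable interface}\label{sec:3}

\begin{lemma}\label{dirichlet}
Assume (B). If a limit point satisfies $uv_0=0$ a.e., then $u=u_\Omega$.
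\end{lemma}

\begin{proof}
By \eqref{weak}, every space-time mollification $u_\eps$ of $u$ satisfies $\partial_tu_\eps\le\Delta u_\eps$. Multiplying by $u_\eps\in[0,1]$ and passing to the limit gives $\iint|\nabla u|^2\le1/2$. By the first half of (B), $u\in L^2(0,T;H^1_0(\Omega))$. For compact $\Omega'\subset\Omega$,
\[
\E\,\mu^N([0,T]\times\Omega')\le\frac{TK}{N^d}\sum_{x/N\in\Omega'}\E[\xi_0(x+B_1)]\to0 .
\]
So $\mu$ does not charge $[0,T]\times\Omega$. Then \eqref{weak} says that $u$ is the variational solution of the Dirichlet problem in $\Omega$, which is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply Theorem \ref{key} to $T_x=T_x^{B_1}$, with $k=m_1<|A_2|$. Let $F\supset B_1$ be finite. If $\xi(x+F)$ drops before time $T$, then either $\rho_x<T_x$ or a type-2 particle in $x+F$ dies during $(0,\rho_x]$. By Theorem \ref{key} and Lemma \ref{count}, the expected number of such $x$ is $o(N^d)$.

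Hence $W_F=v_0^{|F|}$ for all $F\supset B_1$. Lemma \ref{pattern} gives $v=v_0$, and Lemma \ref{segr} gives $uv_0=0$. Under (B), Lemma \ref{dirichlet} identifies $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(iii)]
Let $\Lambda=\{y+y':y\in B_1,\ y'\in B_2\}$. Suppose that the type-2 particles in $x+\Lambda$ initially occupy exactly $x+B_1$. None of them can ever die, because $B_1$ contains no translate of $B_2$. By (A2),
\[
W_{B_1}\ge v_0^{m_2}(1-v_0)^{|\Lambda|-m_2}.
\]
Since $v_0<1$, Lemma \ref{segr} gives $uv_0=0$, and Lemma \ref{dirichlet} applies.
\end{proof}

\end{document}
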